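# A short proof of Elliott's theorem on the outer automorphisms of the Brin–Thompson groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott proved that $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$, and more generally determined $\operatorname{Out}(dV_n)$, by developing a theory of higher-dimensional transducers. We give a short proof that avoids this theory. On a suitable cone, an automorphism induces a homomorphism of monoids of words. Commuting nonempty words have the same fixed point, and this forces the automorphism to split as a product. The only result quoted without proof is Rubin's theorem.

## 1. Introduction

Fix $n\ge2$ and $d\ge1$, and put
$$X=\{0,\dots,n-1\},\qquad C=X^{\mathbb N},\qquad Y=C^d,\qquad W=(X^*)^d .$$
We call the elements of $W$ *words* and identify $w\in W$ with the map $x\mapsto wx$ of $Y$. Maps are composed from right to left. The sets $wY$ are *cones*, and the maps $vu^{-1}\colon uY\to vY$ are *prefix replacements*.

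Let $P=P_d$ be the set of homeomorphisms between clopen subsets of $Y$ that are locally prefix replacements. It is closed under inverses and under composition of partial maps. For a nonempty clopen set $U$, let $\Gamma(U)$ be the group of elements of $P$ with domain and range $U$. When $U$ is a disjoint union of $r$ cones, this is the Brin–Higman–Thompson group $dV_{n,r}$. The usual special cases are
$$dV_n=\Gamma(Y),\qquad dV=dV_2,\qquad G_{n,r}=1V_{n,r},\qquad V_n=1V_n,\qquad V=V_2 .$$

### Previous results

Bleak, Cameron, Maissel, Navas and Olukoya [2] described $\operatorname{Aut}(G_{n,r})$ by synchronizing transducers. They identified $\operatorname{Out}(G_{n,n-1})$ with a group $\mathcal O_n=\mathcal O_{n,n-1}$ of finite transducers. Olukoya [9] introduced the signature homomorphism $\operatorname{sig}\colon\mathcal O_n\to(\mathbb Z/(n-1))^\times$ and used it to locate $\operatorname{Out}(G_{n,r})$ inside $\mathcal O_n$. Elliott then proved the following theorem, whose last assertion had been conjectured by Barker.

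**Theorem** (Elliott [4, Theorems 1.1 and 1.2], [5, Part 4]). *For all $d\ge1$ and $n\ge2$,*
$$\operatorname{Out}(dV_n)\cong\Big\{(T_1,\dots,T_d;\sigma)\in\mathcal O_n\wr S_d\ :\ \prod_{i}\operatorname{sig}T_i=1\Big\}.$$
*Moreover, $\operatorname{Out}(V_n)\wr S_d$ embeds in $\operatorname{Out}(dV_n)$, and $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$.*

This is the concluding result of the thesis [5]. The results on semigroup topologies in Part 3 of the thesis are independent of it and are not treated here.

The only earlier proof I know is Elliott's. Besides Rubin's theorem, it uses:

- a theory of $d$-dimensional transducers, including minimization, removal of incomplete response and multiplication of cores;
- a pumping argument showing that a core permutes the coordinates;
- a decomposition of the state set of a core as a direct product, with a proof that it respects multiplication;
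- the construction of a transducer realizing each core of signature 1.

### What is new

The new step is Lemma 2, a fixed-point argument that produces the permutation and the product decomposition together. We also work with equivalence classes of maps instead of transducers. Multiplication is then ordinary composition, and realizing an outer automorphism is a matter of counting cones.

We use no lemma of [4] or [5], and we do not assume the one-dimensional results of [2] or [9]. Sections 2–4 prove the theorem with $\mathcal O_n=\operatorname{Out}(G_{n,n-1})$, which is its form in [4]. Section 5 checks that our group and signature agree with the transducer definitions in [5].

The same proof gives, for every $r\ge 1$,
$$\operatorname{Out}(dV_{n,r})\cong\Big\{(T_1,\dots,T_d;\sigma)\in\mathcal O_n\wr S_d\ :\ r\prod_i\operatorname{sig}T_i=r\ \text{ in }\mathbb Z/(n-1)\Big\}.\tag{1}$$
The sources above cover the cases $r=1$ and $d=1$.

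Several ingredients are borrowed. Sections come from [6]. Lemma 1 is a streamlined form of the synchronization argument of [2, 4]. Our tame maps are analogues of Matsumoto's continuous orbit maps [7]. The passage from $\Gamma(U)$ to $P$ is in the spirit of the groupoid approach of [8] and [3].

Like Elliott, we use the following general theorem. A short proof is in [1].

**Rubin's theorem** [10, Corollary 3.5]. *Let $G$ be a group of homeomorphisms of a locally compact Hausdorff space $Z$ without isolated points. Suppose that for every open $B\subseteq Z$ and $x\in B$, the closure of the orbit of $x$ under the elements supported in $B$ is a neighbourhood of $x$. Then every automorphism of $G$ is conjugation by a homeomorphism of $Z$.*

## 2. Tame embeddings

An *embedding* is a continuous injection $f\colon Y\to Y$ with open image. By compactness, it is a homeomorphism onto a clopen set. Words are embeddings, and so are composites of embeddings.

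Write $f\sim g$ if $gf^{-1}\in P$. This is an equivalence relation on embeddings, and it is preserved by composition on the right. Call $f$ *tame* if
$$fu\sim f\qquad\text{for all }u\in W .$$
Tameness depends only on the class $[f]$. Since $f(vu^{-1})f^{-1}=(fv)(fu)^{-1}$, a tame $f$ satisfies
$$fPf^{-1}\subseteq P.\tag{2}$$
So if $f$ is tame, then $g\sim g'$ implies $fg\sim fg'$. It follows that composites of tame embeddings are tame, and that their classes form a monoid $M_d$ with $[f][g]=[fg]$.

An embedding is *reduced* if its image lies in no proper cone. Every embedding factors uniquely as $f=p\bar f$ with $p\in W$ and $\bar f$ reduced. Indeed, $p_i$ must be the longest common prefix of the $i$th coordinates of the points of $f(Y)$, and this prefix is finite because $f(Y)$ is open.

The *section* of $f$ at $w\in W$ is $f|_w=\overline{fw}$. Clearly
$$f|_w\sim fw,\qquad (f|_u)|_w=(fu)|_w=f|_{uw}.$$
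The *depth* of $w$ is $\min_i|w_i|$.

**Lemma 1.** *Let $f$ and $g$ be embeddings.*

(a) *$f\sim g$ if and only if $f|_w=g|_w$ for all $w$ of sufficiently large depth.*

(b) *$f$ is tame if and only if there is $k\ge1$ such that*
$$f|_{uw}=f|_w\quad\text{for all }u\in W\text{ and all }w\text{ of depth at least }k.\tag{3}$$

*Proof.* (a) Suppose $f\sim g$. Cover $f(Y)$ by finitely many cones on each of which $gf^{-1}$ is a prefix replacement. If $w$ has large depth, then by uniform continuity $f(wY)$ lies in one of these cones, say $uY$, on which $gf^{-1}=vu^{-1}$. Then $fw=uq$ and $gw=vq$ for a single embedding $q$, so $f|_w=\bar q=g|_w$.

Conversely, if $f|_w=g|_w$, then $gf^{-1}$ agrees with a prefix replacement on the open set $f(wY)$. The sets $f(wY)$ with $w$ of large depth cover $f(Y)$.

(b) If (3) holds, then $fu\sim f$ for every $u$, by (a). If $f$ is tame, apply (a) to $fa\sim f$ for each of the $nd$ generators $a$ of $W$. This gives a single $k$ such that $f|_{aw}=f|_w$ for all generators $a$ and all $w$ of depth at least $k$. Now remove the letters of $u$ from $uw$ one at a time, starting from the left. ∎

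## 3. The splitting lemma

**Lemma 2.** *Every tame embedding $f$ is equivalent to an embedding of the form*
$$x\mapsto\big(g_1(x_{\pi(1)}),\dots,g_d(x_{\pi(d)})\big),$$
*where $\pi\in S_d$ and $g_1,\dots,g_d$ are embeddings of $C$.*

*Proof.* Take $k$ as in (3), and put
$$z=(0^k,\dots,0^k),\qquad g=f|_z,\qquad A=\{\varepsilon\}\cup X^*0^k ,$$
where $\varepsilon$ is the empty word. Then $g\sim fz\sim f$. The set $A$ is a submonoid of $X^*$, and $Ac$ is dense in $C$ for every $c\in C$.

If $u\in A^d$, then $zu$ ends in $z$, so (3) gives $g|_u=f|_{zu}=f|_z=g$. Hence
$$gu=\varphi(u)\,g$$
for a unique $\varphi(u)\in W$. By uniqueness, $\varphi\colon A^d\to W$ is a monoid homomorphism.

Fix an output coordinate $j$. Let $\gamma\colon Y\to C$ and $\psi\colon A^d\to X^*$ be the $j$th coordinates of $g$ and $\varphi$, so that
$$\gamma(ux)=\psi(u)\,\gamma(x)\qquad(u\in A^d,\ x\in Y).\tag{4}$$
Let $A_1,\dots,A_d$ be the direct factors of $A^d$. We claim that $\psi$ is nontrivial on at most one of them.

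Suppose instead that $\psi(a)$ and $\psi(b)$ are nonempty, where $a\in A_i$, $b\in A_{i'}$ and $i\ne i'$. A nonempty $p\in X^*$ has exactly one fixed point in $C$, namely $ppp\cdots$. Every element of $X^*$ that commutes with $p$ therefore fixes this point.

Let $\xi$ be the fixed point of $\psi(a)$. The factors other than $A_i$ commute with $a$, so their images fix $\xi$. In particular, $\xi$ is also the fixed point of $\psi(b)$. Since $A_i$ commutes with $b$, its image fixes $\xi$ too. Thus all of $\psi(A^d)$ fixes $\xi$.

Choose $y\in Y$ with $ay=y$. By (4), $\psi(a)$ fixes $\gamma(y)$, so $\gamma(y)=\xi$. By (4) again, $\gamma=\xi$ on the dense set $A^dy$. So $\gamma$ is constant, which is impossible because $g(Y)$ is open. This proves the claim.

Choose $\pi(j)$ so that $\psi$ is trivial on $A_i$ for every $i\ne\pi(j)$. By (4), $\gamma(ux)=\gamma(x)$ whenever $u\in A^d$ and $u_{\pi(j)}=\varepsilon$. For fixed $x$, these points $ux$ are dense in $\{y:y_{\pi(j)}=x_{\pi(j)}\}$. Hence $\gamma(x)=g_j(x_{\pi(j)})$ for a continuous map $g_j\colon C\to C$.

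Since $g$ is injective, it depends on every coordinate. So $\pi$ is onto, and hence is a permutation. Each $g_j$ is then injective, and $g_j(C)$ is open because it is a projection of $g(Y)$. ∎

Let $S_d$ act on $Y$ by permuting coordinates.

**Corollary 3.** *The map*
$$M_1^{\,d}\rtimes S_d\to M_d,\qquad([f_1],\dots,[f_d];\sigma)\mapsto[(f_1\times\dots\times f_d)\sigma]$$
*is an isomorphism of monoids. In particular, the groups of units satisfy $M_d^\times\cong M_1^\times\wr S_d$.*

*Proof.* Let $\alpha_1,\dots,\alpha_d$ be homeomorphisms between nonempty clopen subsets of $C$, and let $\rho\in S_d$. A prefix replacement acts on each coordinate separately. So $(\alpha_1\times\dots\times\alpha_d)\rho$ lies in $P_d$ exactly when $\rho=1$ and every $\alpha_i$ lies in $P_1$. For embeddings $f_i,g_i$ of $C$, this gives
$$(f_1\times\dots\times f_d)\sigma\sim(g_1\times\dots\times g_d)\tau\iff\sigma=\tau\text{ and }f_i\sim g_i\text{ for all }i .$$
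Applying this to $F=(f_1\times\dots\times f_d)\sigma$ and $Fu$ shows that $F$ is tame if and only if every $f_i$ is tame. Thus the stated map is well defined and injective. It is clearly a homomorphism, and it is surjective by Lemma 2. ∎

## 4. Outer automorphisms

Partition a clopen set $U$ into cones, and let $\#U\in\mathbb Z/(n-1)$ be the number of cones. This does not depend on the partition, because it is the image of the uniform measure of $U$ under the ring homomorphism $\mathbb Z[1/n]\to\mathbb Z/(n-1)$. Elements of $P$ preserve $\#$.

Conversely, splitting one cone into $n$ raises the number of cones by $n-1$. So two nonempty clopen sets with the same value of $\#$ can be partitioned into equally many cones. This gives the first fact below. The second follows by applying the first to complements in $U$.

- **(C1)** If $U,U'$ are nonempty clopen sets with $\#U=\#U'$, then some element of $P$ maps $U$ onto $U'$.
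- **(C2)** A prefix replacement between two cones properly contained in $U$ extends to an element of $\Gamma(U)$.

For $[f]\in M_d$, define $\operatorname{sig}[f]=\#f(Y)$. Since $fw\sim f$, we have $\#f(wY)=\operatorname{sig}[f]$ for every $w$. Summing over cones gives
$$\#f(U)=\operatorname{sig}[f]\cdot\#U.\tag{5}$$
In particular, $\operatorname{sig}$ is multiplicative. Counting products of cones gives
$$\operatorname{sig}[(f_1\times\dots\times f_d)\sigma]=\prod_i\operatorname{sig}[f_i].\tag{6}$$

**Proposition 4.** *For every nonempty clopen $U\subseteq Y$,*
$$\operatorname{Out}(\Gamma(U))\cong\{m\in M_d^\times:\ \operatorname{sig}(m)\cdot\#U=\#U\}.$$

*Proof.* Write $\Gamma=\Gamma(U)$. For a cone $B\subseteq U$, extend the elements of $\Gamma(B)$ by the identity to obtain a subgroup of $\Gamma$. By (C2), all its orbits in $B$ are dense in $B$, so Rubin's theorem applies. A nonidentity homeomorphism of $U$ moves some cone $B$ off itself, and so does not centralize $\Gamma(B)$. Therefore $\operatorname{Aut}(\Gamma)$ is the normalizer $N$ of $\Gamma$ in $\operatorname{Homeo}(U)$, and $\operatorname{Out}(\Gamma)=N/\Gamma$.

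Let $N^+$ be the monoid of homeomorphisms $h$ of $U$ with $h\Gamma h^{-1}\subseteq\Gamma$. By (C2), any $\alpha\in P$ with domain and range inside $U$ agrees locally with elements of $\Gamma$. Hence $h\alpha h^{-1}\in P$ for all such $\alpha$ and all $h\in N^+$.

Fix a word $e$ with $eY\subseteq U$. (When $U=Y$, take $e$ empty.) Taking $\alpha=we^{-1}$, we get
$$hw\sim he\qquad\text{for all }h\in N^+\text{ and all cones }wY\subseteq U.\tag{7}$$
The case $w=eu$ shows that $he$ is tame, so we may define
$$\Phi\colon N^+\to M_d,\qquad\Phi(h)=[he].$$
This is a homomorphism, because $(he)(h'e)=(h\alpha h^{-1})(hh'e)$, where $\alpha$ is the restriction of $e$ to $U$.

By (7), $\Phi(h)=1$ if and only if $hw\in P$ for all cones $wY\subseteq U$, that is, if and only if $h\in\Gamma$. So $\Phi$ embeds $N/\Gamma$ in $M_d^\times$. Applying (7) to a partition of $U$ into cones also gives
$$\#U=\#h(U)=\operatorname{sig}\Phi(h)\cdot\#U .$$

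Conversely, let $m=[f]$ be a unit with $\operatorname{sig}(m)\cdot\#U=\#U$. By (5) and (C1), some $\beta\in P$ maps $f(U)$ onto $U$. Let $h$ be the restriction of $\beta f$ to $U$. Then $h\in N^+$ by (2), and $\Phi(h)=[\beta fe]=[f]=m$. The same construction gives $h'\in N^+$ with $\Phi(h')=m^{-1}$. Then $hh'\in\Gamma$, so $h^{-1}=h'(hh')^{-1}\in N^+$. Hence $h\in N$. ∎

**Proof of the Theorem and of (1).** In dimension one, Proposition 4 with $\#U=0$ and with $\#U=1$ gives
$$\operatorname{Out}(G_{n,n-1})\cong M_1^\times,\qquad\operatorname{Out}(V_n)\cong\{m\in M_1^\times:\operatorname{sig}m=1\}.$$
Identify $\mathcal O_n$ with $M_1^\times$. In dimension $d$, Proposition 4, Corollary 3 and (6) give (1). The case $r=1$ is the first assertion of the Theorem.

The resulting subgroup of $\mathcal O_n\wr S_d$ contains $(\ker\operatorname{sig})\wr S_d\cong\operatorname{Out}(V_n)\wr S_d$. For $n=2$ the ring $\mathbb Z/(n-1)$ has one element, so every signature condition holds automatically. Thus $\operatorname{Out}(V)\cong\mathcal O_2$ and $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$. ∎

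## 5. Agreement with the transducer definitions

A transducer over $X$ has a nonempty set of states. To a state $q$ and $w\in X^*$ it assigns an output $\lambda(q,w)\in X^*$ and a new state $q\cdot w$. The maps of $C$ induced by the states satisfy
$$q(wx)=\lambda(q,w)\,(q\cdot w)(x).$$
In [5], $\mathcal O_{n,n-1}$ is defined as the group of units of a monoid $\widetilde{\mathcal O}_{n,n-1}$. This monoid consists of the transducers, up to renaming of states, with the following properties.

1. Every state induces a reduced embedding. (Being reduced is called *complete response*.)
2. Distinct states have distinct output functions (*minimality*).
3. For some $k$, the state $q\cdot w$ is independent of $q$ whenever $|w|\ge k$, and every state arises in this way (*synchronizing and equal to its core*).

To multiply two such transducers, one composes them, passes to the core, removes incomplete response and minimizes. Each state of the product therefore induces the reduced part $\bar f$ of a composite $f$ of two state maps, one from each factor. The signature of a transducer is $\#q(C)$ for any state $q$.

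**Proposition 5.** *Sending a transducer to the class of any of its state maps is a bijection $\widetilde{\mathcal O}_{n,n-1}\to M_1$ that preserves products and signatures.*

*Proof.* By property 1 and uniqueness of the factorization $f=p\bar f$, the map induced by $q$ determines every $\lambda(q,w)$, and $q\cdot w$ induces $q|_w$. Property 2 then says that distinct states induce distinct maps. So a transducer with properties 1 and 2 is the same thing as a nonempty set $Q$ of reduced embeddings that is closed under taking sections.

If property 3 also holds, then $q|_w=q'|_w$ for all $q,q'\in Q$ and $|w|\ge k$. By Lemma 1(a), all members of $Q$ are equivalent. Taking $q'=q|_u$ gives (3), so they are tame. Thus $Q$ determines an element of $M_1$.

Conversely, for a tame $f$ and $k$ as in (3), put
$$\operatorname{Core}(f)=\{f|_w:|w|\ge k\}.$$
By (3), this set has properties 1–3 and does not change when $k$ is increased. By Lemma 1(a), it depends only on $[f]$. Its members are equivalent to $f$. If $Q$ has properties 1–3 and $q\in Q$, then $\operatorname{Core}(q)=Q$. So the two constructions are mutually inverse.

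Products are preserved because $\bar f\sim f$, and the two definitions of signature are identical. ∎

Elliott composes maps from left to right, which replaces each group by its opposite. Inversion identifies a group with its opposite and preserves the signature condition in (1), so the convention does not affect the Theorem.

Finally, we recover Elliott's description of the full automorphism group. For $U=Y$, (2) and (7) show that $N^+$ is exactly the set of tame homeomorphisms. By Lemma 1(b),
$$\operatorname{Aut}(dV_n)\cong\{h\in\operatorname{Homeo}(Y):\ h\text{ and }h^{-1}\text{ satisfy (3) for some }k\}.$$
The sections of $h$ are the states of its minimal transducer, and (3) says that this transducer is synchronizing. So this is the group $d\mathcal B_{n,1}$ of [4, 5].
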